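# The Parameterized Approximability of Shortest Disjoint Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Shortest Disjoint Paths, we are given an undirected $n$-vertex graph with nonnegative edge lengths and $k$ pairs of terminals, and we seek vertex-disjoint paths of minimum total length that join the pairs. Robertson and Seymour showed how to find *some* solution in time $f(k)n^{O(1)}$. An optimal solution can be found in polynomial time for every fixed $k$ [Zhao and Xiao, 2026], but this task is W[1]-hard. This leaves open how short a solution can be found in fixed-parameter time, where the only guarantee we know of is the trivial ratio $n-1$. We give a deterministic fixed-parameter algorithm with ratio $\log^{5+\varepsilon}n$, for every fixed $\varepsilon>0$, on general graphs. Its main ingredient is a low-diameter decomposition that bounds the length of systems of disjoint paths, and not only of single paths. We also prove that the problem has no efficient parameterized approximation scheme unless FPT = W[1], even with unit lengths.

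## 1 Introduction

A basic routing task is to connect several pairs of locations in a network by routes that do not touch one another. The routes may be wires on a chip, lanes reserved for robots, or communication channels. The graph-theoretic form of this task is the Disjoint Paths problem. Robertson and Seymour [21] proved that it is fixed-parameter tractable (FPT) with respect to the number $k$ of pairs, and the dependence on the size of the graph is now almost linear [16].

In most applications, the routes should also be short. The algorithm of Robertson and Seymour offers no such control. It repeatedly deletes a vertex that is irrelevant to the existence of a solution, although every short solution may need that vertex. Accordingly, Shortest Disjoint Paths (also called Min-Sum Disjoint Paths) was long understood only in special cases, such as certain planar instances [9, 15] and grids [18]. Björklund and Husfeldt [6] gave a randomized polynomial-time algorithm for $k=2$ and unit lengths. Very recently, Zhao and Xiao [24] solved the general problem in time $n^{2^{O(k^2)}}$, up to a polynomial in the input size.

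The exponent of an exact algorithm must grow with $k$ unless FPT = W[1], because already Disjoint Shortest Paths is W[1]-hard [5, 17]. It is therefore natural to ask how well the optimum can be approximated in FPT time. A ratio of $n-1$ is easy: use the algorithm of Robertson and Seymour to minimize the length of the longest edge of the solution. To the best of our knowledge, no ratio of the form $n^{1-\varepsilon}$ was known on general graphs, and an approximation scheme had not been ruled out either.

### 1.1 Our Contribution and Methods

**FPT Approximation.** Our main result (Theorem 2) is a deterministic FPT algorithm with approximation ratio $g(k)\log^5 n$ for a computable function $g$. It implies the ratio $\log^{5+\varepsilon}n$ for every fixed $\varepsilon>0$.

The algorithm takes an arbitrary solution and tries to shorten it. We show that if the solution is long and the attempt fails, then we can exhibit a *long pair*. This is a pair of small vertex sets that can be joined by disjoint paths, but only by paths of large total length, however the two sets are matched. The proof rests on a structural statement: every large set of vertices that lie on *all* solutions can be split by a small separator. Since a long pair prescribes no matching, it can be analyzed by minimum-cost flow duality.

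**Diameter Reduction.** Our second result (Theorem 1) eliminates long pairs by deleting edges of small total cost. For sets of size one, this is the classical low-diameter decomposition. For larger sets, the classical notion is too weak: one vertex can make all distances small, yet only one path can use it. Moreover, a cut that destroys a long pair may leave the graph connected, so the same edges may be charged many times. We control these charges by maintaining logarithmically many partitions of the edges into ranked pieces with small boundaries. Multiplicative updates of the costs then ensure that an optimal solution survives in at least one run.

**Lower Bound.** Lastly, we prove that a $(1+\varepsilon)$-approximation cannot be computed in time $f(k,\varepsilon)n^{O(1)}$ unless FPT = W[1] (Theorem 3). We do not determine whether a constant ratio is attainable.

### 1.2 Related Works

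The work closest to ours is that of Zhao and Xiao [24]. They also use Graph Minors theory to limit the short connections between the paths of a solution. Their algorithm then guesses a number of vertices that depends on $k$, which an FPT algorithm cannot afford. Our proofs do not use their results. The parameterized inapproximability results in [4, 8] concern a different objective, the number of pairs that can be routed along shortest paths.

Several of our tools are borrowed. The choice of a cheap cut is the region-growing argument of [11]. It was adapted to higher connectivity in work on multi-route cuts [2, 12], where prescribed pairs of vertices are to be separated. Length-constrained expander decompositions [13] are related in spirit. Splitting a piece until its boundary is well linked is a standard step (see, e.g., [19]). Charging new boundary vertices to old ones along disjoint paths comes from the theory of lean tree decompositions [3]. We use multiplicative weights [1] to pass from costs to a family of decompositions, as in [20]. The selection gadget in our lower bound follows an idea of Slivkins [23].

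## 2 Preliminaries

Logarithms are in base 2. The notation $O_k(\cdot)$ hides a computable function of $k$.

**Graphs.** Graphs are finite and undirected, and lengths and costs are rational. For a length function $w$ and a subgraph $Q$, we write $w(Q)$ for the total length of its edges. A *separation* of a graph $H$ is a pair $(L,R)$ with $L\cup R=V(H)$ such that every edge has both ends in $L$ or both ends in $R$. Its *separator* is $L\cap R$, its *order* is $|L\cap R|$, and its *sides* are $L\setminus R$ and $R\setminus L$.

**Definition 2.1 (Linkage).** Let $A,B\subseteq V(H)$ with $|A|=|B|=p$. An *$A$–$B$ linkage* is a set of $p$ vertex-disjoint paths, each starting in $A$ and ending in $B$. The sets may intersect, and one-vertex paths are allowed. We denote the minimum length of such a linkage by $\mathrm{dist}(A,B)$, which is $\infty$ if none exists.

**Definition 2.2 (Long Pair).** A pair $(A,B)$ is *$(q,D)$-long* if $|A|=|B|\le q$ and $D<\mathrm{dist}(A,B)<\infty$.

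**Proposition 2.1 (see [10, Chapter 7]).** *A graph of treewidth less than $\tau$ with nonnegative vertex weights has a separation of order at most $\tau$ in which each side has at most $2/3$ of the total weight.*

**Shortest Disjoint Paths.** An instance consists of a graph $G$ with $n$ vertices and $m$ edges, nonnegative lengths $w$, and $2k$ distinct *terminals* $s_1,t_1,\dots,s_k,t_k$. A *solution* is a union of $k$ vertex-disjoint paths, where the $i$-th path joins $s_i$ to $t_i$. We denote the minimum length of a solution by $\mathsf{opt}$. We need two results from Graph Minors theory.

**Proposition 2.2 ([21]).** *In time $O_k(1)\cdot n^{O(1)}$, one can find a solution or determine that none exists.*

**Proposition 2.3 (Irrelevant Vertex Theorem [21, 22]; see [7, 14] for explicit bounds).** *There is a computable function $\tau=\tau(k)$ such that if a graph of treewidth at least $\tau$ has a solution for $k$ given pairs, then it has a solution that misses some vertex.*

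**Observation 2.1.** *Let $H'$ be obtained from $H$ by contracting disjoint connected sets, each containing at most one terminal. Every solution in $H'$ lifts to a solution in $H$ that uses only preimages of its vertices.*

**Parameterized Complexity.** An algorithm is *FPT* if it runs in time $O_k(1)\cdot|I|^{O(1)}$, where $|I|$ is the input size. An *efficient parameterized approximation scheme* computes a $(1+\varepsilon)$-approximation in time $f(k,\varepsilon)|I|^{O(1)}$ for a computable $f$. We refer to [10] for background.

## 3 Diameter Reduction for Linkages

In this section, we design a procedure that is handed long pairs one at a time and responds by deleting edges. Fix a graph $G$ with $m$ edges, positive lengths $w$, positive costs $c$, an integer $q\ge1$ and a number $\Delta>0$. For a set $P$ of edges, let $\mathsf{vol}(P)=\sum_{e\in P}c(e)w(e)$, and let $\nu=\mathsf{vol}(E(G))$. We set

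$$\mu=\lceil\log(9m)\rceil+1,\qquad b=10q+4,\qquad \kappa=3^b,\qquad \gamma=\kappa(4q+2)+2,$$

$$z=8qb+4q+1,\qquad \Gamma=3qz\gamma\Delta,\qquad D=2q\Delta+\mu^2\Gamma .$$

In particular, $D=O_q(\mu^2\Delta)$.

### 3.1 Sweeps

We begin with a geometric form of minimum-cost flow duality. It holds in any graph with nonnegative lengths, and parallel edges are allowed.

**Lemma 3.1.** *Given a shortest $A$–$B$ linkage $F_0$ with $p\ge1$ paths, we can compute in polynomial time a number $\lambda\ge0$ and an interval $I(v)=[v^-,v^+]$ for each vertex $v$ such that the following hold.*

1. *$x^-=0$ for all $x\in A$, and $y^+=\lambda$ for all $y\in B$.*
2. *For every edge $uv$, the distance between $I(u)$ and $I(v)$ is at most $w(uv)$.*
3. *If $v$ immediately follows $u$ on a path of $F_0$, then $v^-=u^++w(uv)$. If $v$ is not on $F_0$, then $v^-=v^+$.*

*Proof.* Replace each vertex $v$ by an arc $v_{\rm in}v_{\rm out}$ of capacity 1 and length 0. For each edge $uv$, add uncapacitated arcs $u_{\rm out}v_{\rm in}$ and $v_{\rm out}u_{\rm in}$ of length $w(uv)$. Add uncapacitated arcs of length 0 from a source to $x_{\rm in}$ for $x\in A$, and from $y_{\rm out}$ to a sink for $y\in B$.

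Then $F_0$ is a minimum-length flow of value $p$. Hence, there is a potential $\pi$, equal to 0 at the source, whose increase along an arc is at most the length of the arc if the arc is unsaturated, and at least that length if the arc carries flow. Let $\lambda$ be the potential of the sink, and let $v^+=\pi(v_{\rm out})$. Put $v^-=\pi(v_{\rm in})$ if $v$ is on $F_0$, and $v^-=v^+$ otherwise. In both cases $v^-\le v^+$, and $v^-\le\pi(v_{\rm in})\le u^++w(uv)$ for every neighbor $u$. The claimed equalities hold because uncapacitated arcs that carry flow are tight. ∎

We call this system of intervals a *sweep*. A *threshold* is a point $\theta\in(0,\lambda)$ that is not an endpoint of any $I(v)$. A vertex $v$ is *low* at $\theta$ if $v^+<\theta$, and *high* if $v^->\theta$. The remaining vertices form the set $S(\theta)$. An edge *crosses* $\theta$ if it joins a low vertex to a high one.

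The thresholds crossed by an edge $e$ have measure at most $w(e)$. No vertex of $A$ is high, and no vertex of $B$ is low. The vertices of $S(\theta)$ lie on distinct paths of $F_0$, where they are preceded by low vertices and followed by high ones. Every other path of $F_0$ has exactly one edge that crosses $\theta$. Therefore,

$$\int_0^\lambda\bigl(p-|S(\theta)|\bigr)\,d\theta=\mathrm{dist}(A,B).\tag{1}$$

### 3.2 Pieces and the Splitting Step

The procedure maintains a spanning subgraph $H$ of $G$, which initially has all edges of length at most $\Delta$. For $P\subseteq E(H)$, let $V(P)$ be the set of ends of its edges. The *boundary* $\partial P$ consists of the vertices of $V(P)$ that are also incident with an edge of $E(H)\setminus P$. The other vertices of $V(P)$ are *interior*.

For each *level* $\ell\in\{0,\dots,\mu-1\}$, we maintain a partition of $E(H)$ into *pieces*, each with a nonnegative integer *rank*. An edge has the rank of its piece. The partitions at different levels need not be nested. Initially, at every level, every edge is a piece of rank 0. Empty pieces are always discarded.

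At a fixed level $\ell$, let $Z_i$ be the boundary of the set of edges of rank at least $i$, and define

$$\Phi_\ell=\sum_{P}2^{\mathrm{rank}(P)}\,3^{|\partial P|}+\kappa\sum_{i\ge1}2^i|Z_i| ,$$

where $P$ ranges over the pieces of that level. We preserve the following invariant, which holds initially.

**(I)** Every piece of level $\ell$ has at most $2^\ell$ edges and at most $b$ boundary vertices, and $\Phi_\ell\le 9m$.

By (I), all ranks are smaller than $\mu$. Deleting an edge enlarges no boundary, so it preserves (I) and increases no $\Phi_\ell$.

**Definition 3.1 (Tight Piece).** A piece $P$ is *tight* if, for all $A,B\subseteq\partial P$ with $|A|=|B|$, the graph $(V(P),P)$ has an $A$–$B$ linkage of length at most $\Delta$.

Tightness can be tested by at most $4^b$ flow computations.

**Lemma 3.2 (Splitting Step).** *If a piece $P$ of level $\ell$ is not tight, then we can delete edges of total cost at most $b\cdot\mathsf{vol}(P)/\Delta$ and replace $P$ by at most two pieces of the same rank, each with a smaller boundary than $P$. This decreases $\Phi_\ell$.*

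*Proof.* Let $A,B\subseteq\partial P$ be sets of size $p$ that violate tightness, and work in the graph $(V(P),P)$. We first obtain a separation $(L,R)$ of order less than $p$ with $A\subseteq L$ and $B\subseteq R$. If there is no $A$–$B$ linkage, Menger's theorem provides one. Otherwise, take a sweep. By (1), the thresholds with $|S(\theta)|<p$ have measure more than $\Delta/b$. By averaging, one of them is crossed by edges of total cost at most $b\cdot\mathsf{vol}(P)/\Delta$. Deleting these edges yields the separation, with separator $S(\theta)$.

Let $P_1$ consist of the remaining edges with both ends in $L$, and let $P_2$ consist of the other remaining edges. Then $\partial P_1\subseteq(L\cap R)\cup(\partial P\setminus R)$, so $|\partial P_1|\le(p-1)+(|\partial P|-p)$. The same bound holds for $P_2$. Since $2\cdot3^{|\partial P|-1}<3^{|\partial P|}$, the potential decreases. ∎

Given a pair $(A,B)$, call a piece *special* if it has an interior vertex in $A\cup B$, and *ordinary* otherwise. We next show that a tight ordinary piece can be confined to a short part of a sweep.

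**Lemma 3.3.** *Suppose that all pieces of level $\ell$ are tight, that $H$ has an $A$–$B$ linkage, and that $0\le w'\le w$. We can compute a sweep for $(A,B)$ with respect to $w'$ and, for every ordinary piece $P$ of level $\ell$, a closed interval $W_P$ of length at most $\Delta$ that contains $I(v)$ for every interior vertex $v$ of $P$ and meets $I(v)$ for every $v\in\partial P$.*

*Proof.* For each ordinary $P$, add auxiliary edges of length $\Delta$ between all pairs of vertices of $\partial P$. Take a shortest $A$–$B$ linkage in the resulting graph. Suppose that it uses an auxiliary edge of $P$. Its restriction to $V(P)$ and to the real and auxiliary edges of $P$ is an $A'$–$B'$ linkage of length at least $\Delta$, for some $A',B'\subseteq\partial P$. Substitute an $A'$–$B'$ linkage in $P$ of length at most $\Delta$, and discard any cycles that arise. This gives an $A$–$B$ linkage that is no longer and has fewer auxiliary edges. Repeating this, we obtain a shortest linkage $F_0$ with no auxiliary edge. Apply Lemma 3.1 to $F_0$ in the enlarged graph.

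For an ordinary $P$, let $\alpha_P=\min_{x\in\partial P}x^+$, $\beta_P=\max_{x\in\partial P}x^-$ and $W_P=[\min(\alpha_P,\beta_P),\beta_P]$. (If $\partial P=\emptyset$, then $F_0$ avoids $V(P)$, and we let $W_P=\{0\}$.) The interval $W_P$ meets $I(x)$ for all $x\in\partial P$, and the auxiliary edges ensure that its length is at most $\Delta$.

An interior vertex of $P$ on $F_0$ lies between two vertices of $\partial P$ on its path, so its interval is already contained in $W_P$. Move the one-point interval of each other interior vertex to the nearest point of $W_P$. This projection does not increase distances, and it maps $I(x)$ into itself for $x\in\partial P$. Hence, we still have a sweep. ∎

We call $W_P$ the *window* of $P$. Every threshold crossed by an edge of $P$ lies in $W_P$. We also give each edge $e=uv$ of an ordinary piece $P$ a *position* $\mathsf{pos}(e)\in W_P$. If $I(u)$ and $I(v)$ are disjoint, it is the midpoint of the gap between them. Otherwise, it is any point of $I(u)\cap I(v)\cap W_P$, which exists because the three intervals intersect pairwise.

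**Observation 3.1.** *Suppose that $e$ does not cross $\theta$. If $\mathsf{pos}(e)>\theta$, then no end of $e$ is low at $\theta$. If $\mathsf{pos}(e)<\theta$, then no end of $e$ is high at $\theta$.*

### 3.3 The Merging Step

We now show how to make progress from a long pair. Roughly speaking, we find many pieces of equal rank along a sweep, cut on both sides of them, and merge them into one piece of higher rank.

**Lemma 3.4 (Merging Step).** *Suppose that (I) holds and all pieces are tight. Given a $(q,D)$-long pair $(A,B)$ of $H$, we can in polynomial time choose a level $\ell$, delete some edges, and move some edges into a new piece of level $\ell$ whose rank exceeds their previous ranks. The step preserves (I) and decreases $\Phi_\ell$. If $E^*$ is the set of deleted or moved edges, then the cost of the deleted edges is at most*

$$\frac{\mu}{\Delta}\Bigl(\frac{2\nu}{m}+\mathsf{vol}(E^*)\Bigr).$$

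*Proof.* **Choosing a level and a rank.** Let $E_\ell$ be the union of the special pieces of level $\ell$, of which there are at most $2q$, and let $E_\mu=E(H)$. The *key* of an edge $e$ is $(\ell,s)$, where $\ell$ is the largest level with $e\notin E_\ell$ and $s$ is the rank of $e$ at that level. Edges without a key belong to $E_0$, so their total length is at most $2q\Delta$.

Set the lengths of all edges that have a key to zero, and restore them one key at a time in lexicographic order. In at most $\mu^2$ stages, $\mathrm{dist}(A,B)$ grows from at most $2q\Delta$ to more than $D$. Thus, the stage of some key $(\ell,s)$ increases it by more than $\Gamma$. Let $w_0$ and $w_1$ be the length functions before and after this stage. From now on, pieces and ranks refer to level $\ell$, and we use the sweep of Lemma 3.3 for $w_1$.

Let $\Lambda=E_{\ell+1}\setminus E_\ell$ and $K=\partial\Lambda$. Then $|\Lambda|\le4q\cdot2^\ell$. Since $K\subseteq\partial E_\ell\cup\partial E_{\ell+1}$, we have $|K|\le4qb$. All edges with key $(\ell,s)$ lie in $\Lambda$. All edges of $\Lambda$ belong to ordinary pieces, and those of positive $w_1$-length have rank at most $s$.

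**Finding many pieces of rank $s$.** Let $p=|A|$, and let $F$ be a shortest $A$–$B$ linkage with respect to $w_0$. For every threshold $\eta$, at least $p-|S(\eta)|$ paths of $F$ avoid $S(\eta)$, and each of them has an edge that crosses $\eta$. Let $\Theta$ be the set of thresholds $\eta$ for which some path of $F$ avoids $S(\eta)$ and has an edge with key $(\ell,s)$ that crosses $\eta$. The functions $w_0$ and $w_1$ agree on all edges that do not have this key. Hence, (1) gives

$$w_0(F)+\Gamma<\int_0^\lambda\bigl(p-|S(\eta)|\bigr)\,d\eta\le w_0(F)+q|\Theta| ,$$

where $|\Theta|$ denotes measure. So $|\Theta|>3z\gamma\Delta$.

Cut $(0,\lambda)$ at the endpoints of the intervals $I(x)$ for $x\in K$, and at every $2^\ell$-th entry of the sorted list of positions of the edges of $\Lambda$. This leaves at most $z$ open intervals. One of them, $(\alpha,\beta)$, contains a part of $\Theta$ of measure at least $3\gamma\Delta$. It contains the positions of at most $2^\ell$ edges of $\Lambda$, and

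$$\text{if } x\in K \text{ and } I(x)\text{ meets }(\alpha,\beta),\text{ then } I(x)\supseteq(\alpha,\beta).\tag{2}$$

Choose points $\alpha'<\beta'$ that divide $\Theta\cap(\alpha,\beta)$ into three parts of equal measure.

Call an ordinary piece $P$ *useful* if it has rank $s$, its window lies in $(\alpha',\beta')$, and some $y\in\partial P$ is incident only with edges of $\Lambda$. Consider $\eta\in\Theta\cap(\alpha'+\Delta,\beta'-\Delta)$, with a path of $F$ and an edge on it that witness $\eta\in\Theta$. The piece $P$ of this edge is ordinary and has rank $s$, and $\eta\in W_P\subseteq(\alpha',\beta')$. Follow the path from this edge to the first vertex $y\in\partial P$. The vertices encountered are outside $S(\eta)$, and their intervals meet $W_P$. By (2), none of them is in $K$, so all their edges are in $\Lambda$. Thus, $P$ is useful.

The windows of the useful pieces therefore cover a set of measure at least $(\gamma-2)\Delta$. Hence, there are at least $\gamma-2=\kappa(4q+2)$ useful pieces.

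**Cutting.** Let $c(\eta)$ be the cost of the edges of $\Lambda$ that cross $\eta$, and let $\varphi(\eta)=\nu/m+\int_{\beta'}^{\eta}c$. There is a threshold $\theta'\in(\beta',\beta)$, distinct from all positions, with $c(\theta')\le(\mu/\Delta)\varphi(\theta')$. Indeed, otherwise $\beta-\beta'\ge\Delta$ would imply $\varphi(\beta)\ge e^\mu\nu/m>\nu/m+\nu$, whereas $\int_0^\lambda c\le\nu$. As $c$ is piecewise constant, we can compute $\theta'$. Choose $\theta\in(\alpha,\alpha')$ symmetrically, and note that $\theta'-\theta>\Delta$.

Delete the edges of $\Lambda$ that cross $\theta$ or $\theta'$. Their cost is at most

$$\frac\mu\Delta\Bigl(\frac{2\nu}m+\int_\theta^{\theta'}c\Bigr).\tag{3}$$

**Merging.** Let $U$ be the set of remaining edges of $\Lambda$ whose positions lie in $(\theta,\theta')$. Call a vertex of $V(U)\setminus(S(\theta)\cup S(\theta'))$ *enclosed*. By Observation 3.1, an enclosed vertex $x$ has $I(x)\subseteq(\theta,\theta')$. By (2), $x\notin K$. Using Observation 3.1 again, all remaining edges at $x$ belong to $U$.

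Let $s'\ge s+1$ be the smallest integer such that $Z_{s'}$ now contains fewer than $8q+4$ enclosed vertices. Move all edges of $U$ of rank less than $s'$ into a new piece $P^*$ of rank $s'$. This piece has at most $2^\ell$ edges. Each of its boundary vertices is in $S(\theta)\cup S(\theta')$ or is an enclosed vertex of $Z_{s'}$, so $|\partial P^*|\le b$.

An edge of $\Lambda$ that crosses a threshold in $(\theta,\theta')$ has rank at most $s$, and it is either deleted or in $U$. So it belongs to $E^*$, and (3) gives the claimed bound on the cost.

**The boundaries of old pieces.** We claim that the number of boundary vertices of an old piece $P$ does not increase. Suppose that an interior vertex $x$ of $P$ becomes a boundary vertex of what remains of $P$. Then $P$ has rank less than $s'$, and $x$ is incident with an edge of $U$ but is not enclosed. So $x\in S(\theta)\cup S(\theta')$. Recall that $I(x)\subseteq W_P$, and that $W_P$ cannot contain both thresholds. By symmetry, assume that $\theta\in W_P$, so that all such vertices $x$ are in $S(\theta)$.

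Follow the linkage $F_0$ of the sweep forward from $x$ to the first vertex $y$ of the old boundary of $P$. Every vertex $v$ after $x$ on this subpath satisfies $\theta<v^-\le\theta+\Delta$. By (2), neither $x$ nor any such $v$ is in $K$. Hence, all edges at $y$ are in $\Lambda$. Since $y$ is high at $\theta$, every remaining edge of $P$ at $y$ has its position in $(\theta,\theta+\Delta]$, and so it is moved. Thus, $y$ leaves the boundary of $P$. Distinct vertices $x$ lie on distinct paths of $F_0$ and yield distinct vertices $y$. This proves the claim.

A useful piece gains no boundary vertex, because its window contains neither threshold. It loses the vertex $y$ from its definition. Hence, its boundary shrinks strictly, or the piece disappears.

**The potential.** The sets $Z_i$ with $i>s'$ do not grow. Each $Z_i$ with $i\le s'$ can gain only vertices of $S(\theta)\cup S(\theta')$, of which there are at most $2q$. Together with the new piece, these gains add at most

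$$\kappa\cdot2q\cdot2^{s'+1}+\kappa2^{s'}=\kappa(4q+1)2^{s'}$$

to $\Phi_\ell$. If $s'=s+1$, then the term of each useful piece drops by at least $2\cdot2^s=2^{s'}$. If $s'>s+1$, then at least $8q+4$ enclosed vertices leave $Z_{s'-1}$. In both cases, the losses amount to at least $\kappa(4q+2)2^{s'}$. Hence, $\Phi_\ell$ decreases. ∎

### 3.4 The Procedure

The procedure $\mathsf{DiamRed}$ starts as described in Section 3.2, at which point all pieces are tight. Whenever it is handed a $(q,D)$-long pair of the current graph $H$, it performs a merging step. It then performs splitting steps until all pieces at all levels are tight again.

**Theorem 1.** *$\mathsf{DiamRed}$ maintains a spanning subgraph $H$ of $G$ whose edges have length at most $\Delta$. However the long pairs are chosen, it can be handed a long pair at most $9m\mu$ times. Its total running time is $O_q(1)$ times a polynomial in the input size, and at all times*

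$$c\bigl(E(G)\setminus E(H)\bigr)\le(b^2+20)\mu^3\nu/\Delta .$$

*Proof.* Each $\Phi_\ell$ is a nonnegative integer that is initially at most $9m$ and never increases. It decreases in every step at level $\ell$, so there are at most $9m$ such steps. This bounds the number of pairs and the running time.

The initially omitted edges cost at most $\nu/\Delta$. Fix a level. While the rank of an edge stays the same, the boundary size of its piece never increases, and it decreases whenever the piece is split. So each edge takes part in at most $b\mu$ splitting steps, and these steps cost at most $b^2\mu\nu/\Delta$ in total. Each edge is moved or deleted at most $\mu$ times, so the merging steps cost at most $(\mu/\Delta)(18\nu+\mu\nu)$. Summing over the $\mu$ levels proves the bound. ∎

Note that the procedure never searches for a long pair, which would naively take time $n^{O(q)}$. The next section supplies the pairs that we need.

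## 4 FPT Approximation on General Graphs

In this section, we show that a long solution either can be shortened or yields a long pair, and then we present the algorithm. Lengths play no role until Section 4.3. All constants introduced below are computable from the stated parameters.

### 4.1 Corridors

Let $\mathcal D$ be a family of pairwise disjoint, nonempty, connected vertex sets of a graph $H$.

**Definition 4.1 (Splittable Family).** The family $\mathcal D$ is *$(u,t)$-splittable* if, for every integer $a\ge u$ and every subfamily with at least $ta$ members, $H$ has a separation of order less than $u$ such that each side contains at least $a$ members of the subfamily.

We write $(L,R)\le(L',R')$ if $L\subseteq L'$ and $R\supseteq R'$. A vertex or set lies *between* these separations if it avoids $L\cup R'$.

**Definition 4.2 (Chain and Corridor).** A *chain* of length $\ell$ is a sequence of separations $(L_0,R_0)\le\dots\le(L_\ell,R_\ell)$ with a member of $\mathcal D$ between every two consecutive ones. Let $S_i=L_i\cap R_i$. The chain is a *corridor* of order $j$ if all sets $S_i$ have size $j$ and there is an $S_0$–$S_\ell$ linkage.

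Given such a linkage, we call its paths *lanes*. Each of the $j$ lanes meets each $S_i$, and so it does this exactly once. Before that vertex it lies in $L_i\setminus R_i$, and afterwards it lies in $R_i\setminus L_i$.

**Lemma 4.1.** *For all $u,t,\ell$, there is $N$ such that every $(u,t)$-splittable family with $N$ members has a corridor of length $\ell$ and order at most $2u$. The corridor can be found by $O_N(1)$ maximum-flow computations.*

*Proof.* We first show that $ut^r$ members yield a chain of length $r$ whose separations have order at most $2u$. Start with $(L_0,R_0)=(\emptyset,V(H))$. Suppose that $i<r$, $|S_i|\le2u$, and $R_i\setminus L_i$ contains $ut^{r-i}$ members. Take a separation $(L,R)$ of order less than $u$ with $ut^{r-i-1}$ of these members on each side. It can be found by trying all pairs of subfamilies. The sets $S_i\setminus L$ and $S_i\setminus R$ are disjoint, so we may assume that $|S_i\setminus L|\le u$. Put $(L_{i+1},R_{i+1})=(L_i\cup L,\,R_i\cap R)$. Its separator is contained in $(S_i\setminus L)\cup(L\cap R)$, and so has size at most $2u$. The chosen members in $L\setminus R$ lie between the last two separations, and those in $R\setminus L$ lie in $R_{i+1}\setminus L_{i+1}$.

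Next, let $r_0=\ell$ and $r_j=(r_{j-1}+1)(\ell+1)$. We show by induction on $j$ that a chain of length $r_j$ with orders at most $j$ yields a corridor of length $\ell$ and order at most $j$. This is trivial for $j=0$. For $j>0$, take $r_{j-1}+1$ disjoint groups of $\ell+1$ consecutive separations. Let $(L',R')$ and $(L'',R'')$ be the first and last separations of a group. If there are $j$ disjoint paths from $L'$ to $R''$, then the group is a corridor. Otherwise, Menger's theorem gives a separation $(L,R)$ of order less than $j$ with $L'\subseteq L$ and $R''\subseteq R$. Then $(L\cap L'',R\cap R')$ is also a separation of order less than $j$, and

$$(L',R')\le(L\cap L'',R\cap R')\le(L'',R'').$$

If this happens in every group, then the new separations form a chain of length $r_{j-1}$, and the inductive hypothesis applies. ∎

The next lemma says that somewhere in a long corridor, a solution can be made to follow any prescribed lanes.

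**Lemma 4.2.** *For all $k,j$ and $h\ge1$, there is $\ell$ with the following property. Given a solution $Q$, a corridor of length $\ell$ and order at most $j$, and a choice of lanes, we can efficiently find indices $i$ and $i'\ge i+h$ and a solution $Q'$ contained in the union of $Q$ and the lanes. Moreover, every vertex of $Q'$ between $(L_i,R_i)$ and $(L_{i'},R_{i'})$ lies on a lane whose entire segment from $S_i$ to $S_{i'}$ is a subpath of $Q'$.*

*Proof.* Let $v_{i,p}$ be the vertex of lane $p$ in $S_i$, and let $Q_i$ be the subgraph of $Q$ induced by its vertices in $L_i$. The components of $Q_i$ are paths whose ends are terminals or lie in $S_i$. Label $v_{i,p}$ by $p$, and label each terminal in $L_i$ by its name. The *type* of $i$ records the following:

- which labels occur, and which of them share a vertex;
- the degree in $Q_i$ of each labeled vertex (zero if it is not on $Q$);
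- which pairs of labeled vertices are the ends of a nontrivial component of $Q_i$.

The number of types is bounded in terms of $k$ and $j$. If $\ell$ is $h$ times this bound, then some indices $i$ and $i'\ge i+h$ have the same type.

Take the nontrivial components of $Q_i$. Whenever $v_{i,p}$ has degree one, append the segment of lane $p$ from $v_{i,p}$ to $v_{i',p}$. Call the result $Q^*$. Such a segment meets $L_i$ only in its first vertex and $R_{i'}$ only in its last vertex. It is trivial if $v_{i,p}$ is a terminal, because the types agree. Also, $v_{i',p}\in L_i$ implies $v_{i',p}=v_{i,p}$.

Hence, $Q^*$ consists of disjoint paths in $L_{i'}$ with the same pairs of ends as the nontrivial components of $Q_{i'}$. Every vertex of $S_{i'}$ on $Q^*$ has the same degree in $Q^*$ as in $Q_{i'}$. All other edges of $Q$ have both ends in $R_{i'}$. Thus, replacing the edges of $Q_{i'}$ by those of $Q^*$ gives the required solution. ∎

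### 4.2 Vital Vertices

**Definition 4.3 (Vital Vertex).** In an instance that has a solution, a vertex is *vital* if it lies on every solution.

Our aim is to prove that the vital vertices form a splittable family. We first show that a connected set avoided by a solution cannot be well connected to them. Otherwise, it could serve as a spare lane.

**Lemma 4.3.** *There is $M=M(k)$ such that if a connected set $Z$ is avoided by some solution, then there are fewer than $M$ disjoint paths from vital vertices to $Z$.*

*Proof.* Let $\tau$ be as in Proposition 2.3, $j=2\tau+2$ and $h=(2j+1)(j+1)^j$. Take $\ell$ from Lemma 4.2, and let $M$ be the number given by Lemma 4.1 for $(\tau+1,6,\ell)$.

Suppose that $M$ such paths exist. Contract $Z$ to a vertex $\zeta$, and stop each path just before it first enters $Z$. By Observation 2.1, we obtain a graph $H$ with two properties:

- $H-\zeta$ has a solution;
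- $H-\zeta$ has a family $\mathcal D$ of $M$ disjoint connected sets, each containing a neighbor of $\zeta$ and a vertex that is vital in $H$.

Among all instances with $k$ pairs and these properties, choose one with the fewest vertices.

We claim that every solution in $H-\zeta$ spans $H-\zeta$. Suppose that one misses a vertex $v$, which is then not vital. If $v$ is in no member of $\mathcal D$, delete it. Otherwise, contract it into a neighbor in the same member. The solution survives, and vital vertices remain vital by Observation 2.1. This contradicts minimality.

By Proposition 2.3, $H-\zeta$ has treewidth less than $\tau$. It follows that $\mathcal D$ is $(\tau+1,6)$-splittable in $H-\zeta$. Indeed, given at least $6a$ members with $a>\tau$, put weight 1 on one vertex of each, and apply Proposition 2.1 to get $(L,R)$. Each of $L$ and $R$ has weight at least $2a$, and at most $\tau$ members meet the separator.

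Apply Lemmas 4.1 and 4.2 in $H-\zeta$. We obtain a solution $Q'$ and $h$ members of $\mathcal D$ that appear in order between $(L_i,R_i)$ and $(L_{i'},R_{i'})$. As $Q'$ is spanning, all their vertices lie on lane segments that are subpaths of $Q'$. Each such member $Y$ is connected. Hence, there is a sequence of distinct lanes $p_1,\dots,p_r$ such that $Y$ contains a neighbor of $\zeta$ on $p_1$, a vital vertex on $p_r$, and an edge between $p_d$ and $p_{d+1}$ for every $d<r$. There are at most $(j+1)^j$ sequences. So some sequence is shared by $2r+1$ members, which we name $Y_{-r},\dots,Y_r$ in corridor order.

We now modify $Q'$ in $H$. Use the neighbors of $\zeta$ in $Y_{-r}$ and $Y_r$ to divert lane $p_1$ through $\zeta$. This frees the whole part of $p_1$ from $Y_{-(r-1)}$ through $Y_{r-1}$. In general, suppose that $d<r$ and that $p_d$ is free from $Y_{-(r-d)}$ through $Y_{r-d}$. Use the edges between $p_d$ and $p_{d+1}$ in these two members to divert $p_{d+1}$ along $p_d$. This frees $p_{d+1}$ from $Y_{-(r-d-1)}$ through $Y_{r-d-1}$.

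Each diversion replaces a subpath by a path with the same ends through unused vertices, so we always have a solution. At the end, the solution avoids the vital vertex of $Y_0$ on $p_r$, a contradiction. ∎

**Lemma 4.4.** *There are $u=u(k)$ and $t=t(k)$ such that, in every instance that has a solution, the vital vertices (as singletons) form a $(u,t)$-splittable family.*

*Proof.* Let $r=6\tau+1$, $d=r^2$, $u=\tau(d+1)M+1$ and $t=2(r+k)$. Let $a\ge u$, let $X$ be a set of at least $ta$ vital vertices, and let $Q$ be a solution. Then $Q$ has $r$ disjoint subpaths, called *blocks*, each containing exactly $2a$ vertices of $X$. Let $X_1,\dots,X_r$ be these subsets of $X$. If some two of them are not joined by $u$ disjoint paths, then Menger's theorem gives a separation of order less than $u$ with at least $a$ vertices of $X$ on each side, as required.

Suppose instead that every two of them are joined by $u$ disjoint paths. Let $H_1$ be the union of $Q$ and one such system of paths for each pair. Its maximum degree is at most $2+r(r-1)\le d$, and the vertices of $X$ are vital in $H_1$. For $Y\subseteq V(H_1)$, let $\rho(Y)$ be the maximum number of disjoint $X$–$Y$ paths in $H_1$. This function is subadditive.

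Assign each component of $H_1-V(Q)$ to one of its neighbors on $Q$. By Lemma 4.3, each component has $\rho<M$. So a vertex of $Q$, together with its assigned components, has $\rho\le dM$.

We partition $V(H_1)$ into *parts*, each consisting of a subpath of $Q$ and the components assigned to it. On each path of $Q$, the first terminal gets its own part. We then continue along the path, closing the current part as soon as it has $\rho\ge M$ or the path ends. Every part is connected, contains at most one terminal, and has $\rho\le(d+1)M$. Every part without a terminal has $\rho\ge M$.

Contract the parts to obtain a graph $H_2$, which still has a solution. A solution in $H_2$ that misses a vertex would lift to a solution in $H_1$ that avoids a connected set with $\rho\ge M$, contrary to Lemma 4.3. So $H_2$ has treewidth less than $\tau$ by Proposition 2.3.

Let each block put weight 1 on some part that it meets, and apply Proposition 2.1 to $H_2$. The union $Y$ of the parts in the separator satisfies $\rho(Y)\le\tau(d+1)M<u$. No part contains an entire block, since it would then have $\rho\ge2a$. So each part meets at most two blocks, and at least $r-2\tau>2r/3$ blocks avoid $Y$. Since $\rho(Y)<u$, any two of these blocks are joined by a path that avoids $Y$. Thus, they all lie on one side of the separation, a contradiction. ∎

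### 4.3 Shortening a Solution

We now bring back the lengths.

**Lemma 4.5.** *There are $q=q(k)$, $\xi=\xi(k)$ and an FPT algorithm with the following behavior. Given $D>0$, a graph $H$ whose edges have length at most $D$, and a solution $Q$ with $w(Q)>\xi D$, it returns either a solution of length at most $w(Q)-D$ or a $(q,D)$-long pair of $H$.*

*Proof.* Take $u,t$ from Lemma 4.4, and let $q=2u$. Take $\ell$ from Lemma 4.2 for $j=2u$ and $h=1$, and take $N$ from Lemma 4.1 for $(u,3t,\ell)$. Let $\xi=(N+k)(4^N+3)$. By scanning $Q$ greedily, we find $N$ vertex-disjoint subpaths, called *stretches*, each of length at least $(4^N+1)D$. We call the first vertex of a stretch its *mark*.

For all sets $A,B$ of $u$ marks each, compute a shortest $A$–$B$ linkage if one exists. If one of these linkages has length more than $D$, return its pair. Otherwise, their union $C$ has length at most $4^ND$. For each stretch $\sigma$, apply Proposition 2.2 to $(Q-E(\sigma))\cup C$. If it finds a solution, then this solution has length at most $w(Q)-D$, and we return it.

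Suppose that all these tests fail. We claim that the stretches form a $(u,3t)$-splittable family in $H$. For the analysis only, replace each stretch by a prefix of it that starts at its mark. Let $H_1$ be the union of $C$, the prefixes, and the edges of $Q$ outside the stretches. Choose the prefixes to have the fewest edges in total, subject to $H_1$ having a solution.

Each prefix has an edge, because the tests failed. By minimality, the last edge of each prefix lies on every solution in $H_1$. Hence, the last vertex of each prefix is vital in $H_1$.

Consider at least $3ta$ stretches, where $a\ge u$. By Lemma 4.4, $H_1$ has a separation of order less than $u$ with the last vertices of at least $3a$ of their prefixes on each side. Fewer than $u$ prefixes meet the separator. So the two sides contain sets $A^*$ and $B^*$ of at least $2a$ of their marks each. If $H$ had $u$ disjoint $A^*$–$B^*$ paths, then so would $C\subseteq H_1$, which is impossible. Thus, $H$ has a separation $(L,R)$ of order less than $u$ with $A^*\subseteq L$ and $B^*\subseteq R$. Fewer than $u$ stretches meet its separator, so each side contains at least $a$ of the stretches under consideration. This proves the claim.

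Use Lemma 4.1 to find a corridor for the stretches, and compute a shortest $S_0$–$S_\ell$ linkage. If its length exceeds $D$, return $(S_0,S_\ell)$. Otherwise, apply Lemma 4.2 with these lanes. Some stretch lies between the two resulting separations, and $Q'$ uses an edge of this stretch only if it is a lane edge. Therefore, $w(Q')\le w(Q)-(4^N+1)D+D\le w(Q)-D$. ∎

### 4.4 The Algorithm

We first apply Proposition 2.2 to $G$ and to its subgraph of zero-length edges. Hence, we may assume that a solution exists and that $\mathsf{opt}>0$. Among the numbers $2^iw(e)$ with $w(e)>0$ and $0\le i\le\lceil\log n\rceil$, some number $\omega$ satisfies $\mathsf{opt}\le\omega\le2\,\mathsf{opt}$. We run the following algorithm for each of these numbers and output the shortest solution returned. Here, $q$ and $\xi$ come from Lemma 4.5, and $b$, $\mu$ and $D$ are defined as in Section 3.

**Algorithm $\mathsf{ShortPaths}(\omega)$.**

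1. Let $\tilde w(e)=w(e)+\omega/m$ and $x_e=1$ for every edge $e$. Let $\Delta=8(b^2+20)\mu^3\omega$.
2. Perform at most $T=4m\mu$ rounds. In each round, start $\mathsf{DiamRed}$ afresh on $G$, with lengths $\tilde w$ and costs $c(e)=x_e/\tilde w(e)$, and do the following.
   - (a) Apply Proposition 2.2 to the current graph $H$. If there is no solution, multiply $x_e$ by $1+\frac{\omega}{m\tilde w(e)}$ for each $e\in E(G)\setminus E(H)$, and end the round.
   - (b) Otherwise, apply Lemma 4.5 repeatedly to the solution found. If its $\tilde w$-length is ever at most $\xi D$, return it. If a long pair is found first, hand it to $\mathsf{DiamRed}$ and go to (a).

**Lemma 4.6.** *$\mathsf{ShortPaths}(\omega)$ runs in FPT time. If $\mathsf{opt}\le\omega$, then it returns a solution.*

*Proof.* By Theorem 1, each round executes (a) at most $9m\mu+1$ times. Every edge of $H$ has length at most $\Delta\le D$, so each execution of (b) applies Lemma 4.5 at most $m$ times. The values $x_e$ have polynomial bit length. Thus, the running time is FPT.

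Suppose that $\mathsf{opt}\le\omega$ and that all $T$ rounds end in (a). In each round, $\nu=\sum_ex_e$, and by Theorem 1 the edges missing from $H$ cost at most $\nu/(8\omega)$. The update increases $\sum_ex_e$ by $\omega/m$ times this cost. So the sum grows by a factor of at most $1+\frac1{8m}\le2^{1/(4m)}$, and at the end

$$\sum_ex_e\le m\,2^{T/(4m)}<2^{2\mu}.$$

Let $d_e$ be the number of rounds at whose end $e$ is missing. Since $1+y\ge2^y$ for $y\in[0,1]$, we have $\log x_e\ge d_e\,\omega/(m\tilde w(e))$. It follows that $d_e<T\tilde w(e)/(2\omega)$. An optimal solution $Q^*$ has $\tilde w(Q^*)\le2\omega$, and so $\sum_{e\in E(Q^*)}d_e<T$. Hence, some round ends with $Q^*\subseteq H$, although $H$ was found to have no solution. This is a contradiction. ∎

A returned solution has length at most $\xi D=O_k(\mu^2\Delta)=O_k(\mu^5\omega)$. We have thus proved our main theorem.

**Theorem 2.** *There are computable functions $f,g$ and a deterministic algorithm that, given an instance $I$ of Shortest Disjoint Paths, runs in time $f(k)|I|^{O(1)}$ and either correctly reports that there is no solution or returns a solution of length at most $g(k)\log^5n\cdot\mathsf{opt}$.*

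Fix $\varepsilon>0$. If $g(k)>\log^\varepsilon n$, then $n$ is bounded by a function of $k$, and exhaustive search takes FPT time. This gives the following corollary.

**Corollary 4.1.** *For every fixed $\varepsilon>0$, Shortest Disjoint Paths has a deterministic FPT approximation algorithm with ratio $\log^{5+\varepsilon}n$.*

The same bounds hold for minimizing the length of the longest path, since the two objectives differ by a factor of at most $k$.

## 5 Non-Existence of an Efficient Approximation Scheme

In this section, we give a reduction from Multicolored Clique, which is W[1]-hard [10]. Its input is a graph $J$ whose vertices are partitioned into nonempty sets $V_1,\dots,V_r$, where $r\ge2$ is the parameter. The question is whether $J$ has a clique with one vertex in each set.

### 5.1 Construction

For each $i$, we create a path of zero-length edges, called *row $i$*, from a terminal $s_i$ to a terminal $t_i$. The row alternates between single *connector* vertices and *blocks*, and it begins and ends with the connectors $s_i$ and $t_i$. It has one block for each $v\in V_i$, consisting of vertices $v^j$ for $j\ne i$.

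All other edges have length 1. For each block, a *bypass* edge joins the two connectors next to it. For each $i<j$, we add a terminal pair $(s_{ij},t_{ij})$ and the following edges:

- $s_{ij}v^j$ for every $v\in V_i$, and $u^it_{ij}$ for every $u\in V_j$;
- $v^ju^i$ for every edge $vu$ of $J$ with $v\in V_i$ and $u\in V_j$.

There are $k=r+\binom r2$ terminal pairs. Let $\beta=r+3\binom r2$.

### 5.2 Correctness and Conclusion of the Proof

**Lemma 5.1.** *The graph $J$ has a multicolored clique if and only if there is a solution of length at most $\beta$.*

*Proof.* $(\Rightarrow)$ Let $v_1,\dots,v_r$ be the clique. Route $(s_i,t_i)$ along row $i$, bypassing the block of $v_i$. Route $(s_{ij},t_{ij})$ through $v_i^j$ and $v_j^i$. These paths are disjoint and have total length $\beta$.

$(\Leftarrow)$ The path of $(s_{ij},t_{ij})$ enters row $i$, changes rows, and finally leaves row $j$. So its length is at least 3. In particular, every row contains a vertex of such a path. Hence, the path of $(s_i,t_i)$ is not row $i$ itself, and its length is at least 1. As the total length is at most $\beta$, all these bounds are attained.

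The only unit edge on the path of $(s_i,t_i)$ has both ends in row $i$, so it is a bypass. Thus, this path covers all of row $i$ except the block of one vertex $v_i$. The middle unit edge on the path of $(s_{ij},t_{ij})$ must then join the blocks of $v_i$ and $v_j$. Hence, $v_iv_j\in E(J)$ for all $i<j$. ∎

**Theorem 3.** *Unless FPT = W[1], Shortest Disjoint Paths has no efficient parameterized approximation scheme, even when all edges have length 1.*

*Proof.* Let $n_0$ be the number of vertices in the construction. Replace each unit edge by a path with $2n_0$ edges, and then give all edges length 1. A solution that used $x$ unit edges now has length in $[2n_0x,\,2n_0x+n_0)$. By Lemma 5.1, $\mathsf{opt}<n_0(2\beta+1)$ if $J$ has a multicolored clique, and otherwise every solution has length at least $n_0(2\beta+2)$. A scheme run with $\varepsilon=1/(2\beta+1)$ distinguishes these cases, and both $k$ and $\varepsilon$ depend only on $r$. ∎

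## 6 Conclusion and Directions for Future Research

We showed that disjoint paths whose total length is within a polylogarithmic factor of the optimum can be found in FPT time on all undirected graphs, and that an efficient approximation scheme is unlikely to exist. The algorithm uses Graph Minors theory only through Propositions 2.2 and 2.3, and it handles lengths only through minimum-cost flows.

The main remaining question is whether the ratio can be made independent of $n$. Lemma 4.5 loses only a function of $k$, so all five logarithmic factors come from Theorem 1. On the other side, it would be interesting to rule out every constant ratio. Finally, we made no attempt to optimize the dependence on $k$, which is very large. Reducing it, and extending the method to minor models of small total length, are natural next steps.
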